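\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title[Danielewski surfaces and point stabilizers]{Automorphism groups of Danielewski surfaces:\\ a short proof via point stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\dx}{\frac{\partial}{\partial x}}
\newcommand{\dy}{\frac{\partial}{\partial y}}
\newcommand{\dz}{\frac{\partial}{\partial z}}
\newcommand{\Dp}{\mathrm{D}_p}
\newcommand{\Dq}{\mathrm{D}_q}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\simto}{\xrightarrow{\sim}}

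\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\UU}{U}

\begin{document}

\begin{abstract}
Leuenberger and Regeta proved that two smooth Danielewski surfaces $\Dp=\{xy=p(z)\}$ and $\Dq$ are isomorphic as soon as the ind-groups $\Aut^\circ(\Dp)$ and $\Aut^\circ(\Dq)$ are, and that for $\deg p\ge3$ all automorphisms of $\Aut^\circ(\Dp)$ come from the surface. We give a short proof by showing that an isomorphism of ind-groups carries point stabilizers to point stabilizers. No structure theory of $\Aut(\Dp)$ is needed. The argument works for all non-constant polynomials, with or without multiple roots.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We work over $\CC$. A non-constant polynomial $p\in\CC[z]$ defines the \name{Danielewski} surface
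$$
\Dp=\{(x,y,z)\in\mathbb{A}^3\mid xy=p(z)\}.
$$
Its automorphisms form an ind-group $\Aut(\Dp)$, with neutral component $\Aut^\circ(\Dp)$. This note is about the following question.

\begin{question}
Does every isomorphism of ind-groups $\Aut^\circ(\Dp)\simto\Aut^\circ(\Dq)$ come from an isomorphism $\Dp\simto\Dq$?
\end{question}

The ind-structure is essential here. By the work of \name{Makar-Limanov} \cite{ML90} (see also \cite{KL16}), the abstract group $\Aut^\circ(\Dp)$ is the same for all $p$ of degree at least $3$ with simple roots. \name{Leuenberger} and \name{Regeta} showed that the ind-group does remember the surface.

\begin{theorem}[{\cite[Theorem 2]{LR17}}]\label{LR}
Let $p$ and $q$ have degree at least $2$ and only simple roots. Then $\Aut^\circ(\Dp)\cong\Aut^\circ(\Dq)$ as ind-groups precisely when $\Dp\cong\Dq$. For $\deg p\ge3$, every automorphism of the ind-group $\Aut^\circ(\Dp)$ is inner, i.e.\ it is the conjugation by an element of $\Aut(\Dp)$.
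\end{theorem}

The proof in \cite{LR17}, which is the only one we know of, determines all isomorphisms between the Lie algebras generated by the locally nilpotent vector fields. It uses the generators of $\Aut(\Dp)$, a free product decomposition, the classification of $\CC^+$-actions up to conjugation, and the exact description of these Lie algebras due to \name{Kutzschebauch} and \name{Leuenberger} \cite{KL16}. It then normalizes a given isomorphism by degree estimates for reduced words and a series of bracket computations.

We use none of this, and we obtain a more general statement. Below, $\UU_x$, $\UU_y$ and $T$ are the two groups of shears and the one-dimensional torus which act on every \name{Danielewski} surface (see Section~\ref{auto}).

\begin{theorem}\label{general}
Let $p,q\in\CC[z]$ be non-constant. Let $G\subset\Aut(\Dp)$ and $H\subset\Aut(\Dq)$ be closed subgroups, each containing the groups $\UU_x,\UU_y,T$ of its surface. For every isomorphism of ind-groups $\phi\colon G\simto H$ there is a unique isomorphism of varieties $\theta\colon\Dp\simto\Dq$ such that
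$$
\phi(g)=\theta\circ g\circ\theta^{-1}\quad\text{for all } g\in G.
$$
\end{theorem}

\begin{remark}
Theorem~\ref{general} applies both to $\Aut^\circ$ and to $\Aut$. In particular, automorphisms of the ind-group $\Aut(\Dp)$ are inner in the usual sense. In Theorem~\ref{LR} the word ``inner'' has the meaning it has in the proof in \cite{LR17}: since $\theta$ is unique, one cannot require it to lie in $\Aut^\circ(\Dp)$. For $\deg p=1$ the surface is the plane, and the statement about $\Aut(\mathbb{A}^2)$ is contained in \cite[Theorem 1.5]{Kr15}.
\end{remark}

Because singular surfaces are allowed, we also recover the other group-theoretic result of \cite{LR17}. Write $\UU(X)$ for the group generated by the $\CC^+$-actions on $X$. It is closed in $\Aut(X)$ when $X$ is the quotient $\SL_2/T$ by the diagonal torus, or the quotient $\mathbb{A}^2/\mu_2$ by $\pm1$ (see \cite[Section 3]{LR17}).

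\begin{corollary}[{\cite[Theorem 1]{LR17}}]\label{cone}
There is no isomorphism of ind-groups between $\UU(\SL_2/T)$ and $\UU(\mathbb{A}^2/\mu_2)$.
\end{corollary}

The idea behind Theorem~\ref{general} is the following. Through the differential of $\phi$, a smooth point $b\in\Dq$ defines a Lie subalgebra of finite codimension in the Poisson algebra $\OO(\Dp)$. Such a subalgebra canonically determines an ideal of finite codimension in the ring $\OO(\Dp)$. Thus the stabilizer of $b$ preserves a finite subset of $\Dp$ (Proposition~\ref{mainprop}). Applying this to $\phi$ and to $\phi^{-1}$, we find that the two surfaces have the same point stabilizers.

Recovering points from a Lie algebra of vector fields is a classical method which starts with \name{Pursell} and \name{Shanks} \cite{PS54}. Subalgebras of finite codimension were used for this purpose by \name{Amemiya} \cite{Am75}, for affine varieties by \name{Siebert} \cite{Si96}, and for Poisson algebras by \name{Grabowski} \cite{Gr85} and by \name{Atkin} and \name{Grabowski} \cite{AG90}. Lemma~\ref{ideal} is an argument from this literature. Lemma~\ref{codim} is a weak form of the description in \cite{KL16}, and Lemma~\ref{orbits} is a weak form of infinite transitivity, obtained with replicas as in \cite{AFK13}. All three lemmas are proved below. What we add is the observation that these weak statements already imply the theorem. The results of \cite{LR17} on abstract Lie algebras are neither used nor reproved.

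\section{Preliminaries}

We refer to \cite{FK18} and \cite{Kum02} for ind-groups. For an affine variety $X$ we identify the Lie algebra $\Ve(X)$ of vector fields with the derivations of $\OO(X)$. An automorphism $g$ acts on functions by $g\cdot f=f\circ g^{-1}$ and on vector fields by push-forward, $(\Ad(g)\delta)(f)=g\cdot\delta(g^{-1}\cdot f)$. We write $X^\reg$ for the smooth locus, and $G_a$ for the stabilizer of a point $a$ in a group $G$.

We quote the following foundational facts, see \cite[Theorems 0.3.1 and 0.3.2]{FK18} and \cite[Proposition 4.2.2]{Kum02}.

\begin{proposition}\label{basic}
Let $X$ be an affine variety.

$(a)$ $\Aut(X)$ is an affine ind-group, and the morphisms from a variety $S$ to $\Aut(X)$ are the algebraic families of automorphisms parametrized by $S$. In particular, the orbit maps $\mu_a\colon g\mapsto g(a)$, $a\in X$, are morphisms.

$(b)$ For an affine ind-group $G$ the tangent space $\Lie G=T_eG$ is a Lie algebra. The differential of a homomorphism of affine ind-groups is a homomorphism of Lie algebras.

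$(c)$ Sending $v$ to the vector field $a\mapsto(d\mu_a)_e(v)$ gives an injective anti-homomorphism of Lie algebras $\Lie\Aut(X)\to\Ve(X)$.
\end{proposition}

For a closed subgroup $G\subset\Aut(X)$ we identify $\Lie G$ with its image in $\Ve(X)$. This is a Lie subalgebra, and it contains the vector field of every $\CC^+$-action by elements of $G$. The formula in $(c)$ shows that conjugation by $g\in G$ has differential $\Ad(g)$. Hence, if $\phi\colon G\simto H$ is an isomorphism of ind-groups onto a closed subgroup $H\subset\Aut(Y)$, then $F=d\phi_e\colon\Lie G\simto\Lie H$ preserves brackets of vector fields, and
\begin{equation}\label{equivariant}
F\circ\Ad(g)=\Ad(\phi(g))\circ F\quad\text{for all } g\in G.
\end{equation}

\section{Automorphisms of \name{Danielewski} surfaces}\label{auto}

The singular points of $\Dp$ are the points $(0,0,r)$ with $r$ a multiple root of $p$. There are finitely many of them, so the irreducible hypersurface $\Dp$ is normal. For a polynomial $f$ in one variable and for $t\in\CC^*$ define automorphisms of $\Dp$ by
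\begin{align*}
\alpha_f(x,y,z)&=\Big(x,\ y+\frac{p(z+xf(x))-p(z)}{x},\ z+xf(x)\Big),\\
\tau_t(x,y,z)&=(tx,\ t^{-1}y,\ z),
\end{align*}
and let $\beta_f$ be obtained from $\alpha_f$ by exchanging the roles of $x$ and $y$. The $\alpha_f$, the $\beta_f$ and the $\tau_t$ form the groups $\UU_x$, $\UU_y$ and $T$. These lie in $\Aut^\circ(\Dp)$, because $s\mapsto\alpha_{sf}$ and $s\mapsto\beta_{sf}$ are $\CC^+$-actions and $t\mapsto\tau_t$ is a $\CC^*$-action. With $o=(1,p(0),0)$, the map
\begin{equation}\label{chart}
\CC^*\times\CC\to\Dp,\qquad (t,s)\mapsto\tau_t\alpha_s(o)=(t,\ p(s)/t,\ s)
\end{equation}
is an isomorphism onto the open set $\{x\ne0\}$.

\begin{lemma}\label{orbits}
Let $G\subset\Aut(\Dp)$ be a subgroup containing $\UU_x,\UU_y,T$.

$(a)$ $G$ acts transitively on $\Dp^\reg$.

$(b)$ If $a,a'\in\Dp^\reg$ and the orbit $G_a\,a'$ is finite, then $a'=a$.
\end{lemma}

\begin{proof}
$(a)$ By \eqref{chart} the set $\{x\neq0\}$ lies in one orbit. So does $\{y\ne0\}$, and the two sets meet. Any other smooth point is of the form $(0,0,r)$ with $p'(r)\ne0$, and $\alpha_1$ moves it to $(0,p'(r),r)\in\{y\ne0\}$.

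$(b)$ Let $a'\ne a$. We may move the pair $(a,a')$ by an element of $G$, so by $(a)$ we can assume $x(a')=1$. If $x(a)\ne1$, put $f=x-x(a)$. The automorphisms $\alpha_{sf}$, $s\in\CC$, fix $a$ and add $s(1-x(a))$ to the last coordinate of $a'$. Hence $G_a\,a'$ is infinite.

If $x(a)=1$, then $a=(1,p(r),r)$ and $a'=(1,p(r'),r')$ with $r\ne r'$. A non-constant polynomial is not periodic, so there is an $s$ with $p(r'+s)\notin\{0,p(r+s)\}$. After moving the pair by $\alpha_s$ we have $y(a')\notin\{0,y(a)\}$, and the previous argument applies to the $\beta_{sf}$ with $f=y-y(a)$.
\end{proof}

\section{Proof of the Main Results}

The key step is the next proposition, whose proof is given in Section~\ref{last}.

\begin{proposition}\label{mainprop}
Let $\phi\colon G\simto H$ be as in Theorem~\ref{general}, and let $b\in\Dq^\reg$. Then the group $\phi^{-1}(H_b)$ has a finite orbit in $\Dp^\reg$.
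\end{proposition}

\begin{proof}[Proof of Theorem \ref{general}]
Let $G$ act on $\Dq$ through $\phi$, so that Lemma~\ref{orbits} holds for its action on either surface. Fix $b\in\Dq^\reg$. By Proposition~\ref{mainprop} there is a point $a\in\Dp^\reg$ such that $G_b\,a$ is finite. In other words, $G_a\cap G_b$ has finite index in $G_b$. We claim that $G_a=G_b$.

Proposition~\ref{mainprop}, applied to $\phi^{-1}$, gives a finite $G_a$-orbit $B\subset\Dq^\reg$. Each point of $B$ has a finite orbit under $G_a\cap G_b$, hence under $G_b$. By Lemma~\ref{orbits}$(b)$ we get $B=\{b\}$, and so $G_a\subset G_b$. Therefore $G_a$ preserves the finite set $G_b\,a$. By Lemma~\ref{orbits}$(b)$ again this set is $\{a\}$, which proves the claim.

Both actions are transitive on the smooth loci. Hence $g(a)\mapsto\phi(g)(b)$ is a well-defined bijection $\theta\colon\Dp^\reg\to\Dq^\reg$, and $\theta\circ g=\phi(g)\circ\theta$ for all $g\in G$. In the chart \eqref{chart} it is given by
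$$
(t,s)\mapsto\phi(\tau_t\alpha_s)\big(\theta(o)\big),
$$
which is a morphism by Proposition~\ref{basic}$(a)$. The $G$-translates of this chart cover $\Dp^\reg$, so $\theta$ is a morphism. By symmetry, so is $\theta^{-1}$. Since the two surfaces are normal and affine, $\theta$ extends to an isomorphism $\Dp\simto\Dq$, and $\phi(g)=\theta\circ g\circ\theta^{-1}$.

If $\theta'$ is another such isomorphism, then $G_b=G_a$ fixes the smooth point $\theta'(a)$. Thus $\theta'(a)=b$ by Lemma~\ref{orbits}$(b)$, and $\theta'=\theta$ by equivariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LR}]
An isomorphism $\Dp\simto\Dq$ induces, by conjugation, an isomorphism of ind-groups $\Aut^\circ(\Dp)\simto\Aut^\circ(\Dq)$. The converse is Theorem~\ref{general} for $G=\Aut^\circ(\Dp)$ and $H=\Aut^\circ(\Dq)$, and the second assertion is the case $q=p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
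The maps $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto(ab,cd,ad)$ and $(u,v)\mapsto(u^2,v^2,uv)$ identify $\SL_2/T$ with $\mathrm{D}_{z(z-1)}$ and $\mathbb{A}^2/\mu_2$ with $\mathrm{D}_{z^2}$. The group $\SL_2$ acts on both surfaces, and $\mathrm{diag}(t,t^{-1})$ acts as $\tau_{t^2}$. As $\SL_2$ is generated by copies of $\CC^+$, both groups in the statement contain $T$, as well as $\UU_x$ and $\UU_y$. So Theorem~\ref{general} applies to them. But the first surface is smooth and the second is not.
\end{proof}

\section{Volume form and Poisson bracket}

Put $A=\OO(\Dp)$. The $2$-form
$$
\omega=\frac{dx\wedge dz}{x}=-\frac{dy\wedge dz}{y}=\frac{dx\wedge dy}{p'(z)}
$$
is regular and has no zeros on $\Dp^\reg$. It defines a Poisson bracket on $A$ by the rule $df\wedge dh=\{f,h\}\,\omega$. Explicitly,
$$
\{x,z\}=x,\qquad\{y,z\}=-y,\qquad\{x,y\}=p'(z).
$$
The map $f\mapsto\nu_f:=\{f,\cdot\}$ is a homomorphism of Lie algebras $A\to\Ve(\Dp)$ with kernel $\CC$. For a polynomial $f$ in one variable,
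\begin{equation}\label{shears}
\nu_{f(x)}=f'(x)\Big(p'(z)\dy+x\dz\Big)\quad\text{and}\quad
\nu_{f(y)}=-f'(y)\Big(p'(z)\dx+y\dz\Big)
\end{equation}
are the vector fields of the $\CC^+$-actions $s\mapsto\alpha_{sf'}$ and $s\mapsto\beta_{-sf'}$.

A unit of $A\subset\CC[x^{\pm1},z]$ has the form $cx^n$, and $n=0$ because $x$ has zeros on $\Dp$. Since $\OO(\Dp^\reg)=A$, it follows that every $g\in\Aut(\Dp)$ multiplies $\omega$ by a constant. Hence there is a $c(g)\in\CC^*$ such that, for all $f,h\in A$,
\begin{equation}\label{scaling}
\{g\cdot f,g\cdot h\}=c(g)\,g\cdot\{f,h\},\qquad\text{i.e.}\qquad\nu_{g\cdot f}=c(g)\Ad(g)\nu_f .
\end{equation}

In what follows, codimension means codimension as a $\CC$-vector space.

\begin{lemma}\label{codim}
A Lie subalgebra $L\subset A$ which contains $\CC[x]$ and $\CC[y]$ has finite codimension.
\end{lemma}

\begin{proof}
Let $d=\deg p$. Given integers $m,j\ge0$, write $j=nd-k$ with $n\ge1$ and $1\le k\le d$. Apart from finitely many exceptional pairs $(m,j)$ we have $m+n\ge d\ge k$, and so $m+n=i_1+\dots+i_k$ for some positive integers $i_1,\dots,i_k$. In the coordinates $(x,z)$ on $\{x\neq0\}$ we have $\nu_{x^i}=ix^i\dz$ and $y^n=x^{-n}p(z)^n$. Thus $L$ contains
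$$
\nu_{x^{i_1}}\cdots\nu_{x^{i_k}}(y^n)=i_1\cdots i_k\;x^m\,(p^n)^{(k)}(z),
$$
and $(p^n)^{(k)}$ has degree exactly $j$. By induction on $j$, every monomial $x^mz^j$ lies in the span of $L$ and the finitely many exceptional monomials. The same holds with $y$ in place of $x$, and $A=\CC[x,z]+\CC[y,z]$.
\end{proof}

The next lemma is valid in any Poisson algebra. For arguments of this type see \cite{Gr85}, \cite{AG90} and \cite[Theorem 5]{Gr05}.

\begin{lemma}\label{ideal}
Let $M\subset A$ be a Lie subalgebra of finite codimension. Then
$$
I(M):=\big\{f\in A \ \big|\ \{fA,A\}\subset M\big\}
$$
is an ideal of finite codimension in the ring $A$.
\end{lemma}

\begin{proof}
It is an ideal by definition. The subspace $N=\{f\in A\mid\{f,A\}\subset M\}$ contains the kernel of the adjoint action $M\to\End_\CC(A/M)$, so it has finite codimension. The Leibniz rule gives
$$
\{f_1f_2,h\}=\{f_1,f_2h\}+\{f_2,f_1h\},
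$$
which shows that $N$ is closed under multiplication. Hence $N$ acts on $A/N$ by multiplication, and $I(M)$ is the kernel of the resulting linear map from $N$ to the finite-dimensional space $\End_\CC(A/N)$.
\end{proof}

\section{Proof of Proposition \ref{mainprop}}\label{last}

Let $F=d\phi_e\colon\Lie G\simto\Lie H\subset\Ve(\Dq)$. The Lie subalgebra
$$
L=\{f\in A\mid\nu_f\in\Lie G\}
$$
contains $\CC[x]$ and $\CC[y]$ by \eqref{shears}, so it has finite codimension in $A$ by Lemma~\ref{codim}. For $b\in\Dq^\reg$ put
$$
M_b=\{f\in L\mid F(\nu_f)\text{ vanishes at }b\},\qquad I_b=I(M_b).
$$
Then $M_b$ is a Lie subalgebra of codimension at most $2$ in $L$. By Lemma~\ref{ideal} the ideal $I_b$ has finite codimension, so its zero set $Z_b\subset\Dp$ is finite. Formulas \eqref{equivariant} and \eqref{scaling} give
\begin{equation}\label{transport}
g\cdot M_b=M_{\phi(g)(b)}\quad\text{and hence}\quad g\cdot I_b=I_{\phi(g)(b)}\qquad\text{for all }g\in G.
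\end{equation}
In particular, $Z_b$ is stable under $\phi^{-1}(H_b)$. It remains to show that $Z_b$ contains a smooth point.

Suppose it does not. By the Nullstellensatz, $I_b$ then contains a power $J$ of the ideal of the singular locus (so $J=A$ if $\Dp$ is smooth). The ideal $J$ is non-zero and $G$-stable. By \eqref{transport} and Lemma~\ref{orbits}$(a)$ we get $J\subset I_{b'}$ for every $b'\in\Dq^\reg$. Thus, for $f\in J$ and $h\in A$, the vector field $F(\nu_{\{f,h\}})$ vanishes on all of $\Dq^\reg$. Since $F$ is injective, all these brackets $\{f,h\}$ are constant. Now take a non-constant $f\in J$ and an $h\in A$ with $\{f,h\}\ne0$. Then $\{f,fh\}=f\{f,h\}$ is not constant, a contradiction. \qed

\begin{thebibliography}{AFK13}

\bibitem[Am75]{Am75}
I.~Amemiya, \emph{Lie algebra of vector fields and complex structure}, J. Math. Soc. Japan \textbf{27} (1975), 545--549.

\bibitem[AFK13]{AFK13}
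I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch and M.~Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J. \textbf{162} (2013), 767--823.

\bibitem[AG90]{AG90}
C.~J.~Atkin and J.~Grabowski, \emph{Homomorphisms of the Lie algebras associated with a symplectic manifold}, Compositio Math. \textbf{76} (1990), 315--349.

\bibitem[FK18]{FK18}
J.-P.~Furter and H.~Kraft, \emph{On the geometry of the automorphism groups of affine varieties}, arXiv:1809.04175.

\bibitem[Gr85]{Gr85}
J.~Grabowski, \emph{The Lie structure of $C^*$ and Poisson algebras}, Studia Math. \textbf{81} (1985), 259--270.

\bibitem[Gr05]{Gr05}
J.~Grabowski, \emph{Local Lie algebra determines base manifold}, arXiv:math/0506565.

\bibitem[Kr15]{Kr15}
H.~Kraft, \emph{Automorphism groups of affine varieties and a characterization of affine $n$-space}, arXiv:1501.06362.

\bibitem[Kum02]{Kum02}
S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progress in Mathematics \textbf{204}, Birkh\"auser, Boston, 2002.

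\bibitem[KL16]{KL16}
F.~Kutzschebauch and M.~Leuenberger, \emph{The Lie algebra generated by locally nilpotent derivations on a Danielewski surface}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{15} (2016), 183--207.

\bibitem[LR17]{LR17}
M.~Leuenberger and A.~Regeta, \emph{Automorphism groups of Danielewski surfaces}, arXiv:1710.06045. Published as \emph{Vector fields and automorphism groups of Danielewski surfaces}, Int. Math. Res. Not. (2022). All references in the text are to the arXiv version.

\bibitem[ML90]{ML90}
L.~Makar-Limanov, \emph{On groups of automorphisms of a class of surfaces}, Israel J. Math. \textbf{69} (1990), 250--256.

\bibitem[PS54]{PS54}
L.~E.~Pursell and M.~E.~Shanks, \emph{The Lie algebra of a smooth manifold}, Proc. Amer. Math. Soc. \textbf{5} (1954), 468--472.

\bibitem[Si96]{Si96}
T.~Siebert, \emph{Lie algebras of derivations and affine algebraic geometry over fields of characteristic $0$}, Math. Ann. \textbf{305} (1996), 271--286.

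\end{thebibliography}

\end{document}
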